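\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Prob}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-exact $C^*$-algebras of arbitrarily slow growth\\ and of prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that block direct sums of independent Gaussian matrices generate a non-exact $C^*$-algebra that is $1$-subexponential. In his example, the matrix size $K_E(N,1+\vp)$ needed to reproduce a finite dimensional subspace $E$ at level $N$ grows at most polynomially. We show that for any function $f$ tending to infinity there is a non-exact $C^*$-algebra, which can be taken singly generated or simple, such that
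$$K_E(N,1+\vp)\le f(N)$$
for every $E$, every $\vp>0$ and all large $N$. This is best possible, since bounded growth is exactness.

We also prove that the growth of Pisier's algebra is exactly $N^2$, and we determine all the functions that occur as the growth type of a $C^*$-algebra. Every rate between $N$ and $\exp N^2$ occurs, which answers a question of Pisier.
\end{abstract}

\noindent Let $E$ be a finite dimensional operator space, let $N\in\NN=\{1,2,\dots\}$ and let $C>1$. Following \cite{P2}, $K_E(N,C)$ is the least $K$ for which some linear map $T:E\to M_K$ satisfies
\begin{equation}\label{def}
\forall x\in M_N(E)\qquad \|(Id\otimes T)x\|\le\|x\|\le C\|(Id\otimes T)x\|.
\end{equation}
This number is nondecreasing in $N$ and can only decrease on passing to a subspace. We recall from \cite[\S4]{P2} that
\begin{equation}\label{basic}
K_E(N,C)\le N\Big(\frac{3C}{C-1}\Big)^{2N^2\dim E},\qquad K_{M_k(E)}(N,C)\le kK_E(kN,C),
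\end{equation}
and that $K_E(\cdot,C)$ is bounded iff $E$ is completely $C$-isomorphic to a subspace of a matrix algebra. By Kirchberg's theorem (see \cite[Ch.~17]{P4}), a $C^*$-algebra $A$ is exact iff $K_E(\cdot,C)$ is bounded for all finite dimensional $E\subset A$ and all $C>1$. It is called $1$-subexponential if $\log K_E(N,C)=o(N)$ for all such $E$ and $C$. By the usual perturbation argument, it is enough to verify upper bounds of this kind for $E$ inside a dense linear subspace of $A$.

For nondecreasing $f,g:\NN\to\NN$, write $f\preceq g$ if there is $b\in\NN$ such that $f(N)\le b\,g(bN)$ for all $N$. We say that $A$ has \emph{growth type} $f$ if $K_E(\cdot,C)\preceq f$ for all $E\subset A$ and $C>1$, while $f\preceq K_E(\cdot,C)$ for at least one such pair.

The main theorem of \cite{P1} (see also \cite{P2}) gives a non-exact $A$ with $K_E(N,C)=O(N^D)$, where $D$ depends on $E$. Inserting the later tail bounds of Chen, Garza-Vargas and van Handel \cite{CGV} into the net argument of \cite{P1} gives $O(N^4)$. For a certain operator space, which is not an algebra, \cite{P2} bounds $K_E(N,2+\vp)$ between multiples of $\sqrt N$ and $N^2$.

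We go beyond these results in three ways. Theorem \ref{slow} replaces polynomial growth by arbitrarily slow growth. Theorem \ref{quad} computes the growth of Pisier's algebras; it shows that no selection of his blocks achieves $o(N)$, so that Theorem \ref{slow} needs a different construction. Theorem \ref{all} lists the possible growth types.

\medskip
\noindent{\bf Notation.} We treat three models at once. Let $Y^{(m)}=(Y^{(m)}_1,\dots,Y^{(m)}_n)$ consist of independent $m\times m$ matrices that are all Ginibre (i.i.d.\ complex Gaussian entries of variance $1/m$), all GUE with the same normalization, or all Haar unitary. Accordingly, let $c=(c_1,\dots,c_n)$ be a free circular, semicircular or Haar unitary family, generating a unital $C^*$-algebra $\CC$ with a faithful trace. We take $n\ge2$, except that $n=1$ is allowed in the circular case. Then $\CC$ is exact \cite{Dy} and simple \cite{Av}. In the second (resp.\ third) model, all the $n$-tuples considered are self-adjoint (resp.\ unitary).

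Let $\PP_d$ be the span of the monomials $X^J$ of degree at most $d$ in the variables $X_j,X_j^*$. We put $X_j^*=X_j$ in the second model and keep only reduced words in the third, so that the $c^J$ are linearly independent. For $P=\sum a_J\otimes X^J\in M_k\otimes\PP_d$ we write $P(y)=\sum a_J\otimes y^J$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm.

\begin{rem}\label{coef}
As observed in \cite{P1}, the coefficient functionals on the span of the $c^J$ are completely bounded, so $\sum\|a_J\|\le\kappa_d\|P(c)\|$ with $\kappa_d\ge1$ independent of $k$. Put $\Lambda_d=d3^d\kappa_d$. Suppose that $\|P(c)\|\le1$ and that the entries of the tuples $y,y'$ have norm at most $3$. Then
\begin{equation}\label{lip}
\sum\|a_J\|\|y^J\|\le\Lambda_d,\qquad \sum\|a_J\|\|y^J-y'^J\|\le\Lambda_d\max_j\|y_j-y'_j\|.
\end{equation}
For matrices, the second bound also holds with both differences measured in $\|\cdot\|_2$.
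\end{rem}

\begin{rem}\label{test}
By functional calculus, $\CC$ contains two free Haar unitaries. Hence for each $q$ it contains $q$ free Haar unitaries $h_1,\dots,h_q$, and these satisfy $\|\sum a_j\otimes h_j\|\le2\sqrt q\max\|a_j\|$ (see \cite[Ch.~9]{P4}). For each $q$ we fix scalar polynomials $p_1,\dots,p_q$ with $\|p_j(c)-h_j\|\le1/(10\sqrt q)$. Then, for all matrices $a_j$,
\begin{equation}\label{free}
\|p_j(c)p_j(c)^*-1\|\le\tfrac14,\qquad \Big\|\sum a_j\otimes p_j(c)\Big\|\le3\sqrt q\max\|a_j\|.
\end{equation}
\end{rem}

We identify $\mathbb C^k\otimes\mathbb C^m$ with the $k\times m$ matrices, so that $(a\otimes b)\xi=a\xi b^{\mathsf T}$ and $\langle\xi,\eta\rangle=\Tr(\xi\eta^*)$. The first lemma says that a short sum of tensors almost attains its norm on matrices with nearly flat singular values. Slicing singular values at a random threshold is in the spirit of Connes's trick \cite{Co}.

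\begin{lem}\label{flat}
Let $0<\vp<1$ and $R(\vp)=2e^{4/\vp}/\vp$. Let $Z=\sum a_J\otimes b_J\in M_k\otimes M_m$ with $\sum\|a_J\|\|b_J\|\le\Lambda$. Then there are an integer $r\le\min(k,m)$ and matrices $\xi,\eta$ of rank at most $r$ such that
$$\|\xi\|_2=\|\eta\|_2=1,\qquad \|\xi\|,\|\eta\|\le R(\vp)/\sqrt r,\qquad |\langle Z\xi,\eta\rangle|\ge\|Z\|-\vp\Lambda.$$
\end{lem}

\begin{proof}
If $\|Z\|\le\vp\Lambda$, take $r=1$. Otherwise, choose unit vectors with $\langle Z\xi^0,\eta^0\rangle=\|Z\|$. Write their Schmidt decompositions as $\xi^0=\sum\mu_i\,e_i\otimes f_i$ and $\eta^0=\sum\nu_l\,e'_l\otimes f'_l$, with $\mu_i,\nu_l>0$. Then
$$\|Z\|=\sum_{i,l}\mu_i\nu_lw_{il},\qquad\text{where}\quad w_{il}=\sum_J\langle a_Je_i,e'_l\rangle\langle b_Jf_i,f'_l\rangle.$$
By the Cauchy--Schwarz and Bessel inequalities, every row sum and every column sum of $[\,|w_{il}|\,]$ is at most $\Lambda$.

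Put $h=2/\vp$, and partition the real line into intervals of length $h$ with a uniformly random origin. The probability that $\log\mu_i$ and $\log\nu_l$ fall in different intervals is at most $|\log(\mu_i/\nu_l)|/h$. Since $\mu\nu|\log(\mu/\nu)|\le|\mu^2-\nu^2|/2$, the sum of $\mu_i\nu_l|w_{il}|$ over the separated pairs has expectation at most
$$\frac1{2h}\sum_{i,l}(\mu_i^2+\nu_l^2)|w_{il}|\le\frac{\vp\Lambda}2.$$
Fix a partition for which this sum is at most $\vp\Lambda/2$. For each interval $I$, let $\xi_I,\eta_I$ collect the terms with $\log\mu_i\in I$ and $\log\nu_l\in I$ respectively. Then $\sum_I|\langle Z\xi_I,\eta_I\rangle|\ge\|Z\|-\vp\Lambda/2$, while $\sum_I\|\xi_I\|_2\|\eta_I\|_2\le1$. So for some $I$ the normalizations $\xi,\eta$ of $\xi_I,\eta_I$ satisfy
$$|\langle Z\xi,\eta\rangle|\ge\|Z\|-\vp\Lambda/2>\vp\Lambda/2.$$

Let $r',r$ be the ranks of $\xi,\eta$. By symmetry we may assume $r'\le r$. The nonzero singular values of each matrix are within a factor $e^h$ of one another, so $\|\xi\|\le e^h/\sqrt{r'}$ and $\|\eta\|\le e^h/\sqrt r$. The bound on the row sums gives
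$$\vp\Lambda/2<|\langle Z\xi,\eta\rangle|\le\Lambda\sqrt{r'}\,\|\eta\|\le\Lambda e^h\sqrt{r'/r}.$$
Therefore $\|\xi\|\le2e^{2h}/(\vp\sqrt r)$.
\end{proof}

\begin{rem}\label{comp}
Choose isometries $V,V':\mathbb C^r\to\mathbb C^k$ whose ranges contain those of $\xi,\eta$. The number $\langle Z\xi,\eta\rangle$ does not change if we replace $a_J,\xi,\eta$ by $V'^*a_JV$, $V^*\xi$, $V'^*\eta$. So the coefficients can be compressed to size $r$. When $Z=P(y)$, this does not increase $\|P(c)\|$.
\end{rem}

The next lemma is the source of our lower bounds. The weights in its proof are those of the ``pretty good measurement'' of quantum information theory \cite{HW}.

\begin{lem}\label{pgm}
Let $I$ be a finite set and $\lambda,\sigma\ge0$. For $1\le j\le q$ and $t\in I$, let $a_j\in M_K$ and $v_j(t)\in M_{m_t}$ have norm at most $2$. Let $\xi_t,\eta_t$ be $K\times m_t$ matrices of operator norm at most $1$ with $\|\xi_t\|_2^2=\|\eta_t\|_2^2=w_t$. Assume that for all $t\in I$ and all $s\in I\setminus\{t\}$,
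$$\Big|\sum_j\Tr\big(a_j\xi_tv_j(t)^*\eta_t^*\big)\Big|\ge\lambda w_t,\qquad \Big\|\sum_jv_j(s)\otimes\ov{v_j(t)}\Big\|\le\sigma.$$
Then
$$4qK\ge\Big(\frac{\lambda^2}{4q}-\sigma\Big)\sum_{t\in I}w_t.$$
\end{lem}

\begin{proof}
After multiplying each $\eta_t$ by a phase, we may drop the modulus. Put
$$W=\sum w_t,\qquad S=\sum\xi_t\xi_t^*,\qquad S'=\sum\eta_t\eta_t^*,\qquad b_j=\sum_t\eta_tv_j(t)\xi_t^*.$$
Negative powers of $S$ and $S'$ are taken on their supports. We have
$$\lambda W\le\sum_j\Tr(a_jb_j^*)=\sum_j\big\langle S'^{1/4}a_jS^{1/4},\,S'^{-1/4}b_jS^{-1/4}\big\rangle.$$
Since $\Tr S=\Tr S'=W$,
$$\|S'^{1/4}a_jS^{1/4}\|_2^2=\Tr(S'^{1/2}a_jS^{1/2}a_j^*)\le4W.$$

Next put $x_{st}=\xi_s^*S^{-1/2}\xi_t$ and $y_{st}=\eta_s^*S'^{-1/2}\eta_t$. Then
$$\sum_j\|S'^{-1/4}b_jS^{-1/4}\|_2^2=\sum_{s,t}\Big\langle\Big(\sum_jv_j(s)\otimes\ov{v_j(t)}\Big)x_{st},\,y_{st}\Big\rangle.$$
Moreover,
$$\sum_{s,t}\|x_{st}\|_2^2=\Tr S=W,\qquad \sum_t\|x_{tt}\|_2^2\le\sum_t\|S^{-1/2}\xi_t\|_2^2=\operatorname{rank}S\le K,$$
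and the $y_{st}$ obey the same bounds. So the terms with $s\ne t$ contribute at most $\sigma W$, and those with $s=t$ at most $4qK$. By Cauchy--Schwarz, $\lambda^2W^2\le4qW(\sigma W+4qK)$.
\end{proof}

Now let $u(t)=(u_1(t),\dots,u_n(t))$, $t\in\NN$, be tuples of matrices of size $m_t$, where $m_t\to\infty$. Let $u_j=\oplus_tu_j(t)$, let $A$ be the unital $C^*$-algebra generated by $u=(u_1,\dots,u_n)$, and put
$$g(N)=1+\sum_{m_t\le N}m_t.$$
We consider the following conditions.
\begin{itemize}
\item[(S)] $\limsup_t\|P(u(t))\|\le\|P(c)\|$ for every scalar polynomial $P$.
\item[(U)] For every $d$ and $\vp>0$ there is $\gamma>0$ such that $\|P(u(t))\|\le(1+\vp)\|P(c)\|$ whenever $k\le\gamma m_t$ and $P\in M_k\otimes\PP_d$.
\item[(O$_q$)] $\|\sum_1^qp_j(u(s))\otimes\ov{p_j(u(t))}\|\le12\sqrt q$ for all distinct and sufficiently large $s,t$.
\end{itemize}
Clearly (U) implies (S), and (S) makes the $u_j$ bounded. Under (S), the assignment $c_j\mapsto u_j$ defines a unital $*$-homomorphism from $\CC$ into the quotient of $\prod_tM_{m_t}$ by the null sequences. It is injective because $\CC$ is simple. Hence, for all $P$ with matrix coefficients,
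\begin{equation}\label{quot}
\|P(c)\|=\limsup_t\|P(u(t))\|\le\|P(u)\|.
\end{equation}
Parts (i) and (ii) of the next criterion follow arguments of \cite{P1,P2}. Part (iii) is the matching lower bound.

\begin{thm}\label{crit}
Assume {\rm(S)}. There are subspaces $E_q\subset A$ with $\dim E_q\le q$ for which the following hold.
\begin{itemize}
\item[\rm(i)] If $K_{E_q}(\cdot,C)$ is bounded, then $C\ge\sqrt q/12$. In particular $A$ is not exact.
\item[\rm(ii)] If {\rm(U)} holds, then $K_E(\cdot,C)\preceq g$ for all finite dimensional $E\subset A$ and all $C>1$.
\item[\rm(iii)] If {\rm(U)} and {\rm(O$_q$)} hold and $q\ge10^6C^4$, then $\inf_NK_{E_q}(N,C)/g(N)>0$.
\end{itemize}
\end{thm}

\begin{proof}
Put $v_j(t)=p_j(u(t))$. By (S) and \eqref{free}, there is $t_0$ such that $\|v_j(t)v_j(t)^*-1\|\le1/2$ for $t\ge t_0$. Let $\chi(x)=\min(1,2/x)$ and $v_j=p_j(u)\chi(|p_j(u)|)\in A$. Then $\|v_j\|\le2$, and the $t$-th block of $v_j$ is $v_j(t)$ for $t\ge t_0$. We define $E_q=\operatorname{span}\{v_1,\dots,v_q\}$.

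Suppose that $T:E_q\to M_K$ satisfies \eqref{def}, and let $a_j=Tv_j$, so that $\|a_j\|\le2$. For $t\ge t_0$, testing on the identity matrix gives
$$\Big\|\sum v_j\otimes\ov{v_j(t)}\Big\|\ge\Big\|\sum v_j(t)\otimes\ov{v_j(t)}\Big\|\ge\frac1{m_t}\sum\Tr\big(v_j(t)v_j(t)^*\big)\ge\frac q2.$$
Consequently
\begin{equation}\label{big}
\Big\|\sum a_j\otimes\ov{v_j(t)}\Big\|\ge\frac q{2C}\qquad\text{if $t\ge t_0$ and $m_t\le N$.}
\end{equation}

(i) If $K_{E_q}(\cdot,C)$ is bounded, a single $T$ works for all $N$. The left side of \eqref{big} equals $\|\sum\ov{a_j}\otimes v_j(t)\|$, whose upper limit is at most $6\sqrt q$ by \eqref{quot} and \eqref{free}. Thus $C\ge\sqrt q/12$.

(ii) We may take $E=\{P(u)\mid P\in\PP_d\}$ and $C=(1+\vp)^2$. Since $\CC$ is exact, there is a complete contraction $T_0$ from $\{P(c)\mid P\in\PP_d\}$ into some $M_{K_0}$ whose inverse has c.b.\ norm at most $1+\vp$. With $\gamma$ as in (U), define
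$$T(P(u))=T_0(P(c))\oplus\bigoplus_{m_t<N/\gamma}P(u(t)).$$
By \eqref{quot}, $T$ is a well defined complete contraction. For $P\in M_N\otimes\PP_d$, each omitted block of $P(u)$ has norm at most $(1+\vp)\|P(c)\|$. Hence \eqref{def} holds, and $K_E(N,C)\le K_0+g(\lceil N/\gamma\rceil)$.

(iii) Increase $t_0$ so that the bound in (O$_q$) holds for distinct $s,t\ge t_0$. Let $\gamma$ be given by (U) for $\vp=1$ and a degree $d$ with $p_1,\dots,p_q\in\PP_d$. Put
$$K=K_{E_q}(N,C),\qquad I=\{t\ge t_0\mid m_t\le N\},\qquad \lambda=\frac q{4C},\qquad R=R\Big(\frac1{16C}\Big).$$
For $t\in I$, apply Lemma \ref{flat} to the operator $Z$ in \eqref{big}, with $\Lambda=4q$. We obtain $r_t,\xi,\eta$ with $|\langle Z\xi,\eta\rangle|\ge\lambda\ge250\sqrt q$.

If we had $r_t\le\gamma m_t$, then Remark \ref{comp}, (U) and \eqref{free} would give $|\langle Z\xi,\eta\rangle|\le12\sqrt q$. So $r_t>\gamma m_t$. We now apply Lemma \ref{pgm} with
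$$\xi_t=\frac{\sqrt{r_t}}R\,\xi,\qquad \eta_t=\frac{\sqrt{r_t}}R\,\eta,\qquad w_t=\frac{r_t}{R^2},\qquad \sigma=12\sqrt q.$$
Since $\lambda^2/(4q)=q/(64C^2)\ge15\sqrt q$, it yields
$$K\ge\frac{3\gamma}{4\sqrt q\,R^2}\sum_{t\in I}m_t.$$
The last sum differs from $g(N)$ by a bounded amount, and $K\ge1$. This proves (iii).
\end{proof}

We turn to slow growth. The idea is to pass from a circular element to a matrix in many steps. Each step is small in norm, hence small at all matrix levels, and it is almost invisible up to a level that we are free to choose.

Until the end of the proof of Theorem \ref{slow}, $c$ is a single circular element. Let $\CC_D$ be the reduced free product of $M_D$ and $\CC$ with respect to their tracial states. It is exact by \cite{Dy}. When $D$ divides $D'$, the unital inclusion $M_D\subset M_{D'}$ extends to an inclusion $\CC_D\subset\CC_{D'}$ that fixes $c$.

Strong convergence means convergence of the traces and of the norms of all $*$-polynomials. It implies convergence of the norms of polynomials with matrix coefficients of any fixed size. We use two known results about it. First, independent Ginibre matrices almost surely converge strongly to a free circular family \cite{HT}. Second, by Skoufranis's theorem \cite[Theorem~3.1]{Sk} (see also \cite{P5}), a strongly convergent sequence of tuples remains strongly convergent when a fixed tuple is adjoined, in the reduced free product, to each term and to the limit.

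\begin{lem}\label{step}
Let $b\in M_D$, $\delta,\sigma\ge0$, $k,d\in\NN$ and $\vp>0$. There are a multiple $D'$ of $D$ and $y\in M_{D'}$ with $\|y\|\le3$ such that the elements
$$x=b+(\delta^2+\sigma^2)^{1/2}c\in\CC_D,\qquad x'=b+\delta y+\sigma c\in\CC_{D'}$$
satisfy $\big|\|P(x')\|-\|P(x)\|\big|\le\vp\|P(c)\|$ for all $P\in M_k\otimes\PP_d$.
\end{lem}

\begin{proof}
A Ginibre matrix $y_m$ of size $Dm$ is $D^{-1/2}$ times a $D\times D$ array of independent Ginibre matrices of size $m$. Fix a realization for which these blocks converge strongly to a free circular family $(c_{il})$. Then $y_m$, jointly with the matrix units of $M_D$, converges strongly to $c'=D^{-1/2}[c_{il}]$. This element is circular and free from $M_D$ (see \cite[Ch.~5]{VDN}). In particular $\|y_m\|\to2$.

By Skoufranis's theorem, $b+\delta y_m+\sigma c\in\CC_{Dm}$ converges strongly to $b+\delta c'+\sigma c$, where $M_D$, $c'$ and $c$ are free. This limit has the same $*$-distribution as $x$. As the traces are faithful, $\|P(b+\delta y_m+\sigma c)\|\to\|P(x)\|$ for every $P\in M_k\otimes\PP_d$. Pointwise convergence of seminorms on a finite dimensional space is uniform on bounded sets, so we can take $y=y_m$ with $m$ large.
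\end{proof}

\begin{thm}\label{slow}
Let $f:\NN\to(0,\infty)$ tend to infinity. There is a non-exact unital $C^*$-algebra $A$ such that, for every finite dimensional $E\subset A$ and every $C>1$,
$$K_E(N,C)\le f(N)\quad\text{for all sufficiently large }N.$$
One can take $A$ to be generated by $1$ and a single block diagonal operator. One can also take $A$ to be separable and simple.
\end{thm}

\begin{proof}
For $1\le l\le L$ we will choose matrices $y_{L,l}\in M_{D_{L,l}}$ of norm at most $3$, where $D_{L,0}=L$ and $D_{L,l-1}$ divides $D_{L,l}$. We put
$$x_{L,l}=\frac{y_{L,1}+\dots+y_{L,l}}{\sqrt L}+\sqrt{1-\frac lL}\;c\ \in\ \CC_{D_{L,l}}.$$
Thus $x_{L,0}=c$, and $z_L=x_{L,L}$ is a matrix of size at least $L$. The generator will be $u=\oplus_Lz_L$.

Number the pairs $(L,l)$, $1\le l\le L$, as $i=1,2,\dots$ in lexicographic order. For $P$ with matrix coefficients, let $|P|_0=\|P(c)\|$ and, if $i$ is the number of $(L,l)$,
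$$|P|_i=\max\big\{\|P(c)\|,\ \|P(z_1)\|,\dots,\|P(z_{L-1})\|,\ \|P(x_{L,l})\|\big\}.$$
Note that $|P|_{i-1}$ is given by the same formula with $l-1$ in place of $l$, even if $l=1$. These norms come from evaluating $P$ in a finite direct sum of exact $C^*$-algebras.

At step $i$ the norms $|\cdot|_{i-1}$ are already defined, and we make three choices in the following order. First, by exactness, we choose $K_i$ such that the operator space $(\PP_i,|\cdot|_{i-1})$ is completely $(1+1/i)$-isomorphic to a subspace of $M_{K_i}$. Next we choose an integer $N_i>N_{i-1}$ (with $N_0=0$) such that $f(N)\ge K_i$ for all $N\ge N_i$. Finally, Lemma \ref{step}, with $\delta^2=1/L$ and $\sigma^2=1-l/L$, provides $y_{L,l}$ such that
\begin{equation}\label{invis}
\forall P\in M_{N_i}\otimes\PP_i\qquad\big|\|P(x_{L,l})\|-\|P(x_{L,l-1})\|\big|\le2^{-i-1}\|P(c)\|.
\end{equation}
The same bound then holds for $\big||P|_i-|P|_{i-1}\big|$.

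Summing \eqref{invis} over the steps with a given $L$ shows that $\|x_{L,l}\|\le3$, and that $\|P(z_L)\|\to\|P(c)\|$ for every $P$. So (S) holds, and the unital $C^*$-algebra $A$ generated by $u$ is not exact, by Theorem \ref{crit}(i). Also, $|P|_i$ converges by \eqref{invis}. Looking at the steps with $l=L$, we see that its limit is $\|P(u)\|$.

In $\CC_{D_{L,l}}$ we have $\|x_{L,l}-x_{L,l-1}\|\le3L^{-1/2}+2L^{-1/2}$. Hence \eqref{lip} gives, for \emph{every} $k$,
\begin{equation}\label{small}
\forall P\in M_k\otimes\PP_d\qquad\big||P|_i-|P|_{i-1}\big|\le5\Lambda_dL^{-1/2}\|P(c)\|.
\end{equation}

Now let $E=\{P(u)\mid P\in\PP_d\}$. Suppose that $i\ge d$ and $N_i\le N<N_{i+1}$, and let $P\in M_N\otimes\PP_d$. We use \eqref{small} for step $i$ and \eqref{invis} for all the later steps. Since $\|P(c)\|\le|P|_{i-1}$, we get
$$\big|\|P(u)\|-|P|_{i-1}\big|\le\vp_i|P|_{i-1},\qquad\text{where}\quad\vp_i=5\Lambda_dL^{-1/2}+2^{-i}\longrightarrow0.$$
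As soon as $\vp_i<1$ and $(1+1/i)(1+\vp_i)/(1-\vp_i)\le C$, it follows that $K_E(N,C)\le K_i\le f(N)$. This proves the theorem for the singly generated algebra.

To obtain a simple algebra we use an inductive limit of the kind employed by Dadarlat \cite{Da}. We may assume that $f$ is nondecreasing. Construct $A$ as above for $f_0(N)=f(\lceil\sqrt N\rceil)^{1/2}$. For each $k$ we have $kf_0(kN)\le f(N)$ for large $N$. So by \eqref{basic}, every $M_k(A)$ obeys the required bound with $f$.

Let $\pi_i:A\to M_{r_i}$ be the restriction to the first $i$ blocks. Let $k_1=1$ and $k_{i+1}=k_i(1+r_i)$, and let $A'$ be the limit of the unital embeddings
$$M_{k_i}(A)\to M_{k_{i+1}}(A),\qquad x\mapsto x\oplus\big((Id\otimes\pi_i)(x)\otimes1_A\big).$$
The bound passes to $A'$ by perturbation, and $A'$ is not exact because it contains $A$. A nonzero closed ideal of $A'$ contains a nonzero $x\in M_{k_i}(A)$ for some $i$. This $x$ is a corner of each of its later images, and $(Id\otimes\pi_{i'})(x)\ne0$ for large $i'$. So one of these images has a nonzero scalar entry, and the ideal contains $1$.
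\end{proof}

We return to the three models, with $n$ fixed. Our input from \cite[Theorems 1.1 and 1.5]{CGV} is that, for every $d$ and $\vp>0$,
\begin{equation}\label{cgv}
\lim_{m\to\infty}\ \sup_{k\le m}\ \sup_{P\in M_k\otimes\PP_d}\Prob\big\{\|P(Y^{(m)})\|>(1+\vp)\|P(c)\|\big\}=0.
\end{equation}
The Ginibre case follows from the GUE case by taking real and imaginary parts.

We also use concentration of measure (\cite{Le}, and \cite{MM} for the unitary group). There is an absolute constant $\beta>0$ such that, if $\varphi$ is $\ell$-Lipschitz for the distance $(\sum\|y_j-y_j'\|_2^2)^{1/2}$, then
\begin{equation}\label{conc}
\forall s>0\qquad\Prob\{\varphi(Y^{(m)})>\operatorname{med}\varphi(Y^{(m)})+s\}\le2\exp(-\beta ms^2/\ell^2).
\end{equation}
In particular, $Y^{(m)}$ lies in $\mathcal D=\{y\mid\max\|y_j\|\le3\}$ except on an event of probability exponentially small in $m$.

In \eqref{cgv} the polynomial is fixed in advance, whereas (U) concerns all polynomials simultaneously. A direct net argument achieves this only for $k\lesssim\sqrt m$. Lemma \ref{flat} lets us reach $k\lesssim m$. This order is optimal, as the coefficients $\ov{p_j(Y^{(m)})}$ show when $q$ is large.

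\begin{lem}\label{unif}
Fix $d$ and $0<\vp\le1$. There are $\gamma>0$ and, for all large $m$, closed sets $\Omega(m)=\Omega_{d,\vp}(m)$ of $n$-tuples with $\Prob\{Y^{(m)}\notin\Omega(m)\}\le e^{-\gamma m}$ and the following properties.
\begin{itemize}
\item[\rm(a)] If $y\in\Omega(m)$ and $k\le\gamma m$, then $\|P(y)\|\le(1+\vp)\|P(c)\|$ for all $P\in M_k\otimes\PP_d$.
\item[\rm(b)] For each $k\le m$ and each $P\in M_k\otimes\PP_d$,
$$\Prob\big\{Y^{(m)}\in\Omega(m),\ \|P(Y^{(m)})\|>(1+\vp)\|P(c)\|\big\}\le e^{-\gamma m^2}.$$
\end{itemize}
\end{lem}

\begin{proof}
Put $\delta=\vp/4$, $\Lambda=\Lambda_d$ and $R=R(\delta/\Lambda)$. We consider only polynomials with $\|P(c)\|\le1$. For $\theta>0$, define a seminorm on $M_k\otimes M_m$ by
$$[Z]_\theta=\sup\big\{|\langle Z\xi,\eta\rangle|\ \big|\ \|\xi\|_2\le1,\ \|\eta\|_2\le1,\ \|\xi\|\le\theta\big\}.$$
We have $[Z]_\theta\le\|Z\|$ and $[a\otimes b]_\theta\le\theta\|a\|\|b\|_2$. By Remark \ref{coef}, the function $y\mapsto[P(y)]_\theta$ is therefore $\theta\Lambda$-Lipschitz on $\mathcal D$. Extend it to all tuples with the same Lipschitz constant.

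By \eqref{cgv}, the median of this extension is at most $1+\delta$ once $m$ is large, uniformly in $\theta$, in $k\le m$ and in $P$. So \eqref{conc} gives, with $\beta_1=\beta\delta^2/\Lambda^2$,
\begin{equation}\label{tail}
\Prob\big\{Y^{(m)}\in\mathcal D,\ [P(Y^{(m)})]_\theta>1+2\delta\big\}\le2\exp(-\beta_1m/\theta^2).
\end{equation}

For each $r$, let $\mathcal N_r$ be a $(\delta/\Lambda)$-net in the unit ball of $M_r\otimes\PP_d$ for the norm $\|P(c)\|$. By the volume bound we can take $|\mathcal N_r|\le e^{Br^2}$, with $B>0$ independent of $r$. Let $\gamma_1=\min\{1,\beta_1/(2BR^2)\}$. Define $\Omega(m)$ as the set of $y\in\mathcal D$ such that
$$[P(y)]_{R/\sqrt r}\le1+2\delta\qquad\text{for all }r\le\gamma_1m\text{ and all }P\in\mathcal N_r.$$
By \eqref{tail},
$$\Prob\{Y^{(m)}\in\mathcal D\setminus\Omega(m)\}\le2\sum_{r\le\gamma_1m}e^{Br^2-\beta_1mr/R^2}\le2\sum_{r\ge1}e^{-\beta_1mr/(2R^2)},$$
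which is exponentially small in $m$. For $y\in\Omega(m)$ and $r\le\gamma_1m$, \eqref{lip} shows that $[P(y)]_{R/\sqrt r}\le1+3\delta$ on the whole unit ball of $M_r\otimes\PP_d$.

Now suppose that $y\in\Omega(m)$, that $P\in M_k\otimes\PP_d$ with $k$ arbitrary, and that $\|P(y)\|>1+4\delta$. Lemma \ref{flat} provides $r\le k$ and $\xi,\eta$ with $|\langle P(y)\xi,\eta\rangle|>1+3\delta$. By Remark \ref{comp} and the preceding paragraph, this forces $r>\gamma_1m$. In particular $k>\gamma_1m$, which proves (a).

It also follows that $[P(y)]_\theta>1+3\delta$ for $\theta=R/\sqrt{\gamma_1m}$. By \eqref{tail}, the probability in (b) is then at most $2\exp(-\beta_1\gamma_1m^2/R^2)$. It remains to take $\gamma$ small enough.
\end{proof}

\begin{rem}\label{sep}
Fix $q$, choose $d$ with $p_1,\dots,p_q\in\PP_d$, and let $\Omega^q(m)=\Omega_{d,1/2}(m)$, with corresponding constant $\gamma_q$. Let $m'\le m$ be large and fix $y\in\Omega^q(m')$. By (a), $\|p_j(y)\|\le\frac32\cdot\frac{11}{10}<2$. So $P=\sum\ov{p_j(y)}\otimes p_j$ satisfies $\|P(c)\|\le6\sqrt q$, and (b) yields
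$$\Prob\Big\{Y^{(m)}\in\Omega^q(m),\ \Big\|\sum\ov{p_j(y)}\otimes p_j(Y^{(m)})\Big\|>12\sqrt q\Big\}\le e^{-\gamma_qm^2}.$$
\end{rem}

We can now determine the growth of the algebras of \cite{P1}, and of their unitary analogues.

\begin{thm}\label{quad}
Let the matrices $Y_j^{(m)}$, $j,m\ge1$, be independent, in any one of the three models. For an infinite set $\alpha\subset\NN$ and $2\le n\le\infty$, let $A_n(\alpha)$ be the unital $C^*$-algebra generated by the first $n$ of the operators $\oplus_{m\in\alpha}Y_j^{(m)}$. Almost surely, for all $\alpha$ and $n$, this algebra is not exact and has growth type
$$g_\alpha(N)=1+\sum_{m\in\alpha,\ m\le N}m.$$
Moreover, for every $C>1$ it has a finite dimensional subspace $E$ with $\inf_NK_E(N,C)/g_\alpha(N)>0$. In particular, $A_n(\NN)$ has growth type $N^2$.
\end{thm}

\begin{proof}
Fix a finite $n$. By Lemma \ref{unif} and the Borel--Cantelli lemma, almost surely, for every $d$ and every rational $\vp\in(0,1]$, we have $Y^{(m)}\in\Omega_{d,\vp}(m)$ for all large $m$. This gives (U), since decreasing $\gamma$ makes that condition vacuous for the finitely many remaining $m$.

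Next apply Remark \ref{sep} conditionally on $y=Y^{(m')}$, for $m'<m$. As $\sum_mme^{-\gamma_qm^2}<\infty$, a second use of Borel--Cantelli gives (O$_q$) almost surely for every $q$.

Both conditions pass to all subsequences, so Theorem \ref{crit} applies for all $\alpha$ at once. The case $n=\infty$ follows because $\bigcup_nA_n(\alpha)$ is dense in $A_\infty(\alpha)$.
\end{proof}

Before classifying growth types, we record a constraint that holds for every operator space.

\begin{lem}\label{iter}
For all $E$, $N$ and $C>1$, we have $K_E(N,C^3)\le K_E\big(K_E(N,C),C\big)$.
\end{lem}

\begin{proof}
Let $K=K_E(N,C)$ and $K'=K_E(K,C)$. If $K\ge N$, the claim follows from monotonicity. Otherwise $K'\le K<N$. Choose $F\subset M_K$ that is $C$-isomorphic to $E$ at level $N$, and $F'\subset M_{K'}$ that is $C$-isomorphic to $E$ at level $K$. Then $F$ and $F'$ are $C^2$-isomorphic at level $K$. By Smith's lemma (see \cite[Ch.~1]{P4}), the c.b.\ norm of a map into $M_K$ is attained at level $K$. So $F$ and $F'$ are completely $C^2$-isomorphic, and $E$ is $C^3$-isomorphic to $F'$ at level $N$.
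\end{proof}

\begin{thm}\label{all}
A nondecreasing function $f:\NN\to\NN$ is the growth type of a $C^*$-algebra if and only if there is $b\in\NN$ such that, for all $N$,
\begin{equation}\label{cond}
f(N)\le e^{bN^2}\qquad\text{and}\qquad f(N)\le b\,f\big(b\,f(bN)\big).
\end{equation}
When $f$ is unbounded, the algebra is necessarily non-exact. It can be taken with two generators, and the constant $C$ for which $f\preceq K_E(\cdot,C)$ can be prescribed.

In particular, every $f$ with $N\preceq f$ and $\log f(N)=O(N^2)$ is a growth type, whereas no unbounded $f$ with $f(N)=o(N)$ is.
\end{thm}

\begin{proof}
Suppose that $A$ has growth type $f$. The first inequality follows from \eqref{basic}. For the second, choose $E$, $C$ and $b$ such that $f(N)\le bK_E(bN,C^3)$ and $K_E(N,C)\le bf(bN)$ for all $N$. By Lemma \ref{iter},
$$f(N)\le bK_E\big(bf(b^2N),C\big)\le b^2f\big(b^2f(b^2N)\big).$$

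Conversely, assume \eqref{cond}. If $f$ is bounded, take $A=\mathbb C$. So let $f$ be unbounded.

We first choose the sizes of the blocks. Let $h=2b^3f$. We build a list $\mu_1\le\mu_2\le\cdots$ of integers, and write $g_0(N)=\sum_{\mu_t\le N}\mu_t$. For $N=1,2,\dots$ in turn, we append as many terms equal to $N$ as the constraint $g_0(N)\le h(N)$ allows. Then $g_0(N)>h(N)-N$ for every $N$, and hence
\begin{equation}\label{greedy}
M\le b^3f(M)\quad\Longrightarrow\quad g_0(M)\ge b^3f(M).
\end{equation}

We claim that $f(N)\le g_0(b^2N)$ for all $N$. If $bf(b^2N)>N$, this follows from \eqref{greedy} with $M=b^2N$. Otherwise, put $M=bf(bN)$, so that $M\le N$. Applying \eqref{cond} at $bN$ and at $N$ gives
$$f(bN)\le bf\big(bf(b^2N)\big)\le bf(N),\qquad f(N)\le bf(M).$$
Thus $M\le b^2f(N)\le b^3f(M)$, and \eqref{greedy} yields $g_0(N)\ge g_0(M)\ge f(N)$. The claim follows.

In particular the list is infinite. It satisfies $t\le g_0(\mu_t)\le e^{B\mu_t^2}$ for some constant $B$. Put $m_t=L\mu_t$, where $L$ is a large integer to be specified. For any $L$, the function $g(N)=1+\sum_{m_t\le N}m_t$ satisfies $f\preceq g\preceq f$.

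We now choose the blocks, in any of the three models with $n=2$. Given $C>1$, fix $q\ge10^6C^4$. Let $G(m)$ be the intersection of $\Omega^q(m)$ with the sets $\Omega_{i,1/i}(m)$ for $i\le i(m)$. Here $i(m)\to\infty$ so slowly that $\Prob\{Y^{(m)}\in G(m)\}\ge1/2$ for all large $m$. Take $L$ so large that this bound and Remark \ref{sep} apply to all sizes at least $L$, and that
$$t\,e^{-\gamma_qm_t^2}\le e^{(B-\gamma_qL^2)\mu_t^2}<\tfrac12\qquad\text{for all }t.$$

Suppose that $u(s)\in G(m_s)$ has been chosen for all $s<t$. By Remark \ref{sep} and a union bound, there is $u(t)\in G(m_t)$ such that
$$\Big\|\sum_j\ov{p_j(u(s))}\otimes p_j(u(t))\Big\|\le12\sqrt q\qquad\text{for all }s<t.$$
The resulting sequence satisfies (O$_q$), and it satisfies (U) by Lemma \ref{unif}(a). By Theorem \ref{crit}, it generates an algebra of growth type $f$, with $f\preceq K_{E_q}(\cdot,C)$. An algebra of unbounded growth type cannot be exact.

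For the last assertion, note that $N\preceq f$ implies the second inequality in \eqref{cond}, by monotonicity. On the other hand, if $f$ is unbounded and satisfies \eqref{cond}, then $\mu_t\le g_0(\mu_t)\le2b^3f(\mu_t)$ for all $t$, so $f(N)\ne o(N)$.
\end{proof}

\begin{rem}
Pisier asks in \cite[\S4]{P2} whether $\log K_E(N,C)$ can have growth intermediate between $o(N)$ and $O(N^2)$. For each $0<s\le2$ and $C>1$, Theorem \ref{all} gives a space $E$ for which $\log K_E(N,C)$ has exact order $N^s$.

The extreme order $N^2$ is also attained by $E=\ell_1^q$ with its maximal structure, whenever $q\ge10^6C^4$. Indeed, take the sequence $u(t)$ constructed above for $f(N)=\lceil e^{N^2}\rceil$. The map $e_j\mapsto v_j/2$ is completely contractive on $E$. So if $T:E\to M_K$ satisfies \eqref{def}, the matrices $a_j=2Te_j$ satisfy $\|a_j\|\le2$ and \eqref{big}. This is all that the proof of Theorem \ref{crit}(iii) uses about them. For $C$ close to $1$, such a lower bound was obtained in \cite{P3}, also from separated families of matrices, for the more restrictive embeddings into direct sums of copies of $M_N$.
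\end{rem}

\begin{rem}
Theorems \ref{slow} and \ref{all} are compatible. When $f(N)=o(N)$, the algebra of Theorem \ref{slow} has no growth type, because Lemma \ref{iter} allows any sublinear bound to be improved by iteration.

Two related questions from \cite{P2} are not settled here. One is whether every subexponential $C^*$-algebra is $1$-subexponential. The other, discussed in \cite{CGV}, is whether \eqref{cgv} persists for coefficients of size $\exp(o(m^2))$.
\end{rem}

\end{document}
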